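\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cC}{\mathcal C}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\Up}{{\Uparrow}}
\newcommand{\Dn}{{\Downarrow}}
\newcommand{\ro}{\mathrel{\varrho}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\Cl}{\operatorname{cl}}
\newcommand{\rP}{{\rm P}}
\newcommand{\rU}{{\rm U}}

\begin{document}

\title[Fan spaces without webs]{Fan spaces without webs:\\ a direct approach to the patch spaces of C-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ern\'e has shown that the weak patch construction is a concrete isomorphism between the category of C-spaces and that of fan spaces, that the latter may be described by convexity, separation and stability properties, and that they are uniformizable. We give a short, self-contained proof of this theorem. One remark on lower sets replaces the theory of web spaces and their patch spaces, the characterizations form a single cycle of four implications, and the uniformity is written down explicitly. His description of the Lawson spaces of continuous domains is then derived by equally elementary means.
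\end{abstract}

\maketitle

\section*{Introduction}

A {\em C-space} is a topological space whose points have neighborhood bases of principal filters $\up u$ with respect to the specialization order \cite{EABC}. The standard examples are the continuous domains with their Scott topology. Declaring all principal filters to be closed, one passes from a space to its {\em weak patch space}, and in particular from the Scott topology to the Lawson topology.

The central result of Ern\'e's paper \cite{E}, Theorem 5.3 there (see also the earlier version \cite{Ecore}), says that this passage loses no information about a C-space. It identifies the resulting quasi-ordered spaces as the {\em fan spaces}, characterizes them in two further ways, and shows that they are uniformizable. The proof in \cite{E} descends through several levels of generality:
\begin{itemize}
\item[--] the correspondence is obtained by specializing one for sector spaces (4.6, 4.7). That one rests on the theory of patch spaces of web spaces (2.1, 2.3, 2.4), whose basic results are quoted from a separate paper;
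\item[--] uniformizability (5.5) is obtained from a theorem of K\"unzi and Br\"ummer \cite{KB} and Lawson \cite{L} on locally compact spaces, together with the representation of C-spaces by abstract bases and the determination of their cocompact topology (3.3).
\end{itemize}
All of this can be bypassed. A point of a C-space is approximated {\em from below}, and a lower set containing the point contains all its approximants. Hence, adding lower sets to the topology does not disturb the approximation. This remark (Lemma \ref{key}) yields a formula for the up-closure of any patch-open set, and the original topology can be read off from that formula.

Section \ref{defs} contains the definitions. In Section \ref{fans}, we prove the theorem in full, including both choices of morphisms. In Section \ref{domains}, we deduce the second principal result of \cite{E}, Theorem 6.2 on Lawson spaces. We work in {\sf ZF}. The only result taken over without proof is the textbook fact that uniformizable spaces are regular and, under the Axiom of Choice, completely regular \cite[Chapter 6]{K}.

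The statements and the terminology are Ern\'e's, and so are the local arguments that we retain. The last three implications in the proof of Theorem \ref{main} condense arguments from \cite[4.1, 4.6]{E}, and the last step in the proof of Theorem \ref{lawson} is essentially his. For continuous domains, Lemma \ref{key} is a familiar property of the Lawson topology (cf.\ \cite[III--1]{CLD}). Our entourages are a pointwise variant of those in \cite{KB} and \cite{L}; that the induced topologies can be verified directly is mentioned, without details, in \cite[5.5]{E}. What is offered here is the shorter route.

\section{Quasi-ordered spaces and weak patch spaces}
\label{defs}

Throughout, $F$ denotes a finite, possibly empty set. A space $S=(X,\cS)$ is quasi-ordered by {\em specialization}: $x\le y$ iff every open set containing $x$ contains $y$. Thus, open sets are upper sets, and $\dn y$ is the closure of $\{y\}$. The space $S$ is a C-space iff
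\[
\text{for } x\in U\in\cS \text{ there is a } u\in U \text{ with } x\in\Int_{\cS}\up u. \tag{C}
\]
The {\em weak patch space} $\rP S$ of a space $S$ is the set $X$ with the specialization order of $S$ and the topology having the base $\{U\setminus\up F: U\in\cS,\ F\subseteq X\}$.

Now let $T=(X,\le,\cT)$ be any quasi-ordered set with a topology. The open upper sets form a topology $\cT^{\le}$, the open lower sets form a topology $\cT^{\ge}$, and $\rU T=(X,\cT^{\le})$ is the {\em upper space}. We write $\Int Y$ for the interior with respect to $\cT$, and $Y^\circ$ for the interior with respect to $\cT^{\le}$. Unspecified topological terms refer to $\cT$. Following \cite{E}, we call $T$
\begin{itemize}
\item[--] a {\em semi-qospace} if all sets $\up x$ and $\dn x$ are closed;
\item[--] a {\em qospace} if $\le$ is closed in $X\times X$ (so that $T$ is a semi-qospace);
\item[--] {\em hyperconvex} if the sets $U\setminus\up F$ with $U\in\cT^{\le}$ form a base of $\cT$;
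\item[--] {\em $\up$-stable} if $\up O$ is open for all $O\in\cT$;
\item[--] {\em C-stable} if $\up O=\bigcup\{\Int\up u:u\in O\}$ for all $O\in\cT$;
\item[--] {\em d-stable} if $\Int D\subseteq\bigcup\{\Int\up u:u\in\Cl_{\cT^{\ge}}D\}$ for all filtered sets $D$;
\item[--] {\em upper regular} if for $x\in U\in\cT^{\le}$ there is a closed upper set $B\subseteq U$ with $x\in B^\circ$;
\item[--] {\em locally filtered} if it is $\up$-stable and each point has a neighborhood base of filtered sets;
\item[--] a {\em fan space} if it is an $\up$-stable semi-qospace and each point has a neighborhood base of {\em fans}, i.e.\ of nonempty sets $\up u\setminus\up F$.
\end{itemize}
Two consequences of the definitions will be used:
\begin{itemize}
\item[(a)] If $T$ is $\up$-stable, then $\Int Y=Y^\circ$ for all upper sets $Y$, because $\up\Int Y$ is an open upper set contained in $Y$.
\item[(b)] If $T$ is a semi-qospace, then $\le$ is the specialization order of $\rU T$, because the sets $X\setminus\dn y$ are open upper sets. If $T$ is also hyperconvex, then $T=\rP\rU T$.
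\end{itemize}

A map between quasi-ordered spaces is {\em lower semicontinuous} if preimages of closed lower sets are closed. A map between spaces $S$ and $S'$ is {\em $\upsilon$-proper} if it is continuous both from $S$ to $S'$ and from $\rP S$ to $\rP S'$.

\section{C-spaces and fan spaces}
\label{fans}

The following lemma is all we need to know about patch topologies.

\begin{lemma}
\label{key}
Let $S=(X,\cS)$ be a C-space and $\rP S=(X,\le,\cT)$. Then
\[
\up O=\textstyle\bigcup\{\Int_{\cS}\up u:u\in O\}\quad\text{for all } O\in\cT.
\]
In particular, $\cT^{\le}=\cS$, that is, $\rU\rP S=S$.
\end{lemma}

\begin{proof}
Let $x\in U\setminus\up F\subseteq O$ with $U\in\cS$, and choose $u\in U$ as in (C). From $u\le x\notin\up F$ we get $u\notin\up F$, so $u\in O$. Thus, the union on the right contains $O$. Being an upper set contained in $\up O$, it equals $\up O$. For $O\in\cT^{\le}$ the formula gives $O\in\cS$, and $\cS\subseteq\cT^{\le}$ is clear.
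\end{proof}

\begin{theorem}[{Ern\'e \cite[5.3]{E}}]
\label{main}
For a quasi-ordered space $T=(X,\le,\cT)$, the following conditions are equivalent:
\begin{enumerate}
\item $T$ is the weak patch space of a C-space.
\item $T$ is a hyperconvex, C-stable qospace.
\item $T$ is a hyperconvex, upper regular, locally filtered and d-stable qospace.
\item $T$ is a fan space.
\end{enumerate}
The functors $\rP$ and $\rU$ are mutually inverse concrete isomorphisms between the category of C-spaces with continuous (resp.\ $\upsilon$-proper) maps and the category of fan spaces with isotone lower semicontinuous (resp.\ isotone continuous) maps.

Every fan space is uniformizable and regular, and in {\sf ZFC} completely regular.
\end{theorem}

\begin{proof}
(1)$\,\Rightarrow\,$(2): By Lemma \ref{key}, $T$ is hyperconvex, and it is C-stable because $\Int_{\cS}\up u\subseteq\Int\up u\subseteq\up O$ for $u\in O$. If $x\not\le y$, then (C), applied to $X\setminus\dn y$, gives a $u\not\le y$ with $x\in(\up u)^\circ$. Now $(\up u)^\circ\times(X\setminus\up u)$ is a neighborhood of $(x,y)$ disjoint from $\le$.

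\smallskip
(2)$\,\Rightarrow\,$(3): C-stability makes $\up O$ open for $O\in\cT$. Together with (a), it provides for $x\in O$ a $u\in O$ with $x\in(\up u)^\circ$. The neighborhood $O\cap\up u$ of $x$ has a least element, so $T$ is locally filtered. Taking for $O$ an upper set and $B=\up u$, we get upper regularity. Taking $O=\Int D$, we get d-stability.

\smallskip
(3)$\,\Rightarrow\,$(4): $T$ is an $\up$-stable semi-qospace by hypothesis. Given a basic open set $U\setminus\up F$ containing $x$, choose a closed upper neighborhood $B\subseteq U$ of $x$, then a filtered neighborhood $D\subseteq B$ of $x$, and then, by d-stability, a point $u\in\Cl_{\cT^{\ge}}D\subseteq B$ with $x\in\Int\up u$. The fan $\up u\setminus\up F$ is a neighborhood of $x$ contained in $U\setminus\up F$.

\smallskip
(4)$\,\Rightarrow\,$(1): For $x\in O\in\cT$, choose a neighborhood $\up u\setminus\up F\subseteq O$ of $x$. By (a), we have $x\in(\up u)^\circ\setminus\up F\subseteq O$. Hence $T$ is hyperconvex, and $T=\rP\rU T$ by (b). Moreover, $u\le x\notin\up F$ gives $u\in\up u\setminus\up F\subseteq O$. For $O\in\cT^{\le}$, this is condition (C) for $\rU T$.

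\smallskip
{\em The functors.} We have seen that $\rU\rP S=S$ for C-spaces and $\rP\rU T=T$ for fan spaces, so $\rP$ and $\rU$ are mutually inverse on objects. In particular, the closed sets of a C-space $S$ are the closed lower sets of $\rP S$. Therefore, a continuous map $S\to S'$ between C-spaces, which is always isotone, is lower semicontinuous as a map $\rP S\to\rP S'$. Conversely, under an isotone lower semicontinuous map $\rP S\to\rP S'$, preimages of closed lower sets are closed lower sets, so the map is continuous from $S$ to $S'$. Adding continuity from $\rP S$ to $\rP S'$ on both sides gives the second isomorphism, since continuous maps are lower semicontinuous.

\smallskip
{\em The uniformity.} Let $T=\rP S$ for a C-space $S=(X,\cS)$, and write $u\ro x$ for $x\in(\up u)^\circ$. Then $u\ro x$ implies $u\le x$, and $u\ro v\le x$ implies $u\ro x$. For $u\ro v$, consider the reflexive relation
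\[
E_{u,v}=\{(x,y): v\le x\ \Rightarrow\ u\ro y\}.
\]
Applying (C) to $v\in(\up u)^\circ$, we find a $w$ with $u\ro w\ro v$. If $(x,y)\in E_{w,v}$ and $(y,z)\in E_{u,w}$, then
\[
v\le x\ \Rightarrow\ w\ro y\ \Rightarrow\ w\le y\ \Rightarrow\ u\ro z,
\]
so $(x,z)\in E_{u,v}$. Hence, the relations $E_{u,v}$ and their inverses form a subbase of a uniformity. Their sections at a point $x$ are open:
\[
xE_{u,v}=\begin{cases}(\up u)^\circ&\text{if } v\le x,\\ X&\text{otherwise,}\end{cases}
\qquad
xE_{u,v}^{-1}=\begin{cases}X&\text{if } u\ro x,\\ X\setminus\up v&\text{otherwise.}\end{cases}
\]
Conversely, every subbasic open set containing $x$ contains such a section. For $x\in U\in\cS$, choose $u\in U$ with $u\ro x$; then $xE_{u,x}=(\up u)^\circ\subseteq U$. For $x\in X\setminus\up v$, apply (C) to $v\in X\setminus\dn x$ and choose $u\not\le x$ with $u\ro v$; then $xE_{u,v}^{-1}=X\setminus\up v$. Thus, the uniformity induces $\cT$, and the regularity statements follow.
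\end{proof}

\begin{remark}
The last part of the proof shows that the relations $E_{u,v}$ alone generate a quasi-uniformity $\cU$ inducing $\cS$, whence $\bigcap\cU$ is the relation $\le$. As in \cite[5.5]{E}, $\cU$ is the coarsest quasi-uniformity inducing $\cS$. Indeed, if $u\ro v$, any other one has a member $W$ with $vWW\subseteq(\up u)^\circ$. Since $v\le x$ implies $x\in vW$, it follows that $W\subseteq E_{u,v}$.
\end{remark}

\begin{remark}
Let $T$ be a semi-qospace and $\cC\subseteq\cT$ a topology with specialization order $\ge$. Lemma \ref{key} and the four implications remain valid word for word if, in the definitions of weak patch spaces, hyperconvexity and fans, the sets $X\setminus\up F$ are replaced by the members of $\cC$; for these, too, are open lower sets. The case $\cC=\cT^{\ge}$ is the characterization of sector spaces in \cite[4.6]{E}.
\end{remark}

\section{Lawson spaces of continuous domains}
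\label{domains}

Let $P$ be a dcpo with Scott topology $\sigma P$ and Scott space $\Sigma P$. Its {\em Lawson space} is $\Lambda P=\rP\Sigma P$, with topology $\lambda P$. We put $\Dn x=\{u:u\ll x\}$ and $\Up u=\{x:u\ll x\}$, where $\ll$ is the way-below relation. The dcpo $P$ is a {\em continuous domain} if each $\Dn x$ is directed with join $x$. It is {\em meet-continuous} if $x\le\bigvee D$ for directed $D$ implies that $x$ lies in the Scott closure of $\dn x\cap\dn D$ (see \cite[III--2]{CLD}). A T$_0$ space is {\em sober} (a {\em d-space}) if the closure of each irreducible (directed) set is a point closure.

An ordered space is
\begin{itemize}
\item[--] a {\em pospace} if it is a qospace;
\item[--] {\em upper T$_3$-ordered} if it is an upper regular semi-qospace;
\item[--] {\em T$_2$-ordered} if for $x\not\le y$ there are an open upper set containing $x$ and a disjoint open lower set containing $y$;
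\item[--] {\em mc-ordered} if every directed subset has a join and, as a net, converges to it.
\end{itemize}
Upper T$_3$-ordered spaces are T$_2$-ordered: choose $B\subseteq X\setminus\dn y$ by upper regularity and take $B^\circ$ and $X\setminus B$. Finally, an ordered space is {\em $\curlyvee$-stable}, {\em $\curlywedge$-stable} or {\em $\diamondsuit$-stable} if
\[
Y^\circ=\textstyle\bigcup\{(\up y)^\circ:y\in Y\} \tag{S}
\]
holds for all finite unions, all finite intersections, or all finite unions of finite intersections $Y$ of principal filters, respectively. Empty unions and intersections are included.

\begin{lemma}
\label{mc}
Let $T=(P,\cT)$ be an ordered space. If $T$ is mc-ordered, then $P$ is a dcpo and $\cT^{\le}\subseteq\sigma P$. If $P$ is a dcpo and $\cT\subseteq\lambda P$, then $T$ is mc-ordered. Hence, the Lawson space of a dcpo $P$ is mc-ordered and hyperconvex, with upper space $\Sigma P$.
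\end{lemma}

\begin{proof}
The first claim is immediate from the definitions. If $D$ is directed and $\bigvee D\in U\setminus\up F$ with $U\in\sigma P$, then $D$ is eventually in $U$ and never in $\up F$. This gives the second claim, and the third follows from the first two.
\end{proof}

\begin{theorem}[{Ern\'e \cite[6.2]{E}}]
\label{lawson}
For an ordered space $T=(P,\cT)$, the following conditions are equivalent:
\begin{enumerate}
\item $T$ is the Lawson space of a continuous domain.
\item $T$ is the Lawson space of a meet-continuous dcpo and is $\curlywedge$-stable and T$_2$.
\item $T$ is a fan space with sober upper space.
\item $T$ is a hyperconvex, C-stable pospace, and $\rU T$ is a d-space.
\item $T$ is hyperconvex, mc-ordered, $\diamondsuit$-stable, $\up$-stable and T$_2$.
\end{enumerate}
Instead of the last two properties in {\rm (5)}, one may require $T$ to be T$_2$-ordered, or to be upper T$_3$-ordered.
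\end{theorem}

\begin{proof}
All three versions of (5) imply
\begin{enumerate}
\item[(6)] $T$ is hyperconvex, mc-ordered, $\curlyvee$-stable and $\curlywedge$-stable; and it is either T$_2$-ordered, or $\up$-stable and T$_2$.
\end{enumerate}

(1)$\,\Rightarrow\,$(3): Each upper set $\Up u$ is Scott open. Indeed, for directed $D$, the set $\bigcup_{d\in D}\Dn d$ is directed with join $\bigvee D$, so $u\ll\bigvee D$ implies $u\ll d$ for some $d\in D$. If $x\in U\in\sigma P$, there is a $u\in U\cap\Dn x$, and $x\in\Up u\subseteq\up u$. Thus, $\Sigma P$ is a C-space, and by Theorem \ref{main}, $T$ is a fan space with upper space $\Sigma P$.

Let $A$ be irreducible and closed in $\Sigma P$, and put $D=\bigcup_{x\in A}\Dn x\subseteq A$. For $u,v\in D$, irreducibility gives an $x\in A\cap\Up u\cap\Up v$, so $u$ and $v$ have an upper bound in $\Dn x\subseteq D$. Hence $\bigvee D$ exists, and it is the greatest element of $A$. So $\Sigma P$ is sober.

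\smallskip
(3)$\,\Rightarrow\,$(4): Use Theorem \ref{main} and the irreducibility of directed sets.

\smallskip
(4)$\,\Rightarrow\,$(5), in all versions: Pospaces are T$_2$. By Theorem \ref{main}, $T$ is $\up$-stable and upper regular, and $\rU T$ is a C-space. Condition (C), applied to $Y^\circ$, gives (S) for every upper set $Y$. If a directed set $D$ has the closure $\dn s$ in $\rU T$, then $s=\bigvee D$ because principal ideals are closed, and every open upper set containing $s$ meets $D$. So $P$ is a dcpo with $\cT^{\le}\subseteq\sigma P$. Hyperconvexity gives $\cT\subseteq\lambda P$, and $T$ is mc-ordered by Lemma \ref{mc}.

\smallskip
(1)$\,\Rightarrow\,$(2): We already know that (1) implies (5). Meet-continuity holds because $x\le\bigvee D$ entails $\Dn x\subseteq\dn x\cap\dn D$.

\smallskip
(2)$\,\Rightarrow\,$(6): By Lemma \ref{mc}, only $\up$-stability and $\curlyvee$-stability remain to be shown. Both come from the following standard observation (cf.\ \cite[III--2]{CLD}): {\em if $U\in\sigma P$ and $V$ is a lower set, then $\up(U\cap V)\in\sigma P$.} Indeed, if $x\in U\cap V$ and $x\le\bigvee D$, then $U$ meets $\dn x\cap\dn D\subseteq V\cap\dn D$, so $D$ meets $\up(U\cap V)$.

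Taking $V=P\setminus\up F$ gives $\up$-stability. For upper sets $A,B$ and $U=(A\cup B)^\circ$, the set $\up(U\setminus A)$ is open and contained in $B$, hence in $B^\circ$. So $U\setminus B^\circ\subseteq A$, and the same argument gives $U\setminus B^\circ\subseteq A^\circ$. Thus $(A\cup B)^\circ=A^\circ\cup B^\circ$, and $\curlyvee$-stability follows by induction.

\smallskip
(6)$\,\Rightarrow\,$(1): Fix $x$ and consider the lower set $I=\{u:x\in(\up u)^\circ\}\subseteq\dn x$. For finite $G\subseteq I$, we have $x\in(\bigcap_{u\in G}\up u)^\circ$, so $G$ has an upper bound in $I$ by $\curlywedge$-stability. Hence, $I$ is directed and has a join $z\le x$.

Assume $z\ne x$. Choose disjoint open sets $U\setminus\up F\ni z$ and $W\ni x$, where $U\in\cT^{\le}$, and where $W$ is an upper set in the T$_2$-ordered case. Then $x\in U\cap W\subseteq\up F$, whence $x\in(\up F)^\circ$, either by (a) or because $U\cap W\in\cT^{\le}$. By $\curlyvee$-stability, $I$ meets $\up F$. This forces $z\in\up F$, a contradiction. Therefore $x=\bigvee I$.

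By Lemma \ref{mc}, $P$ is a dcpo and $\cT^{\le}\subseteq\sigma P$, so $I\subseteq\Dn x$. As $I$ is an ideal with join $x$, we get $I=\Dn x$. Thus, $P$ is continuous. Any Scott open set containing $x$ contains some $u\in I$, and with it the set $(\up u)^\circ\ni x$. So $\cT^{\le}=\sigma P$, and $T=\Lambda P$ by hyperconvexity.
\end{proof}

\end{document}
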